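\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{itheorem}{Theorem}

\newcommand{\id}{\mathrm{id}}
\newcommand{\kk}{\Bbbk}
\newcommand{\II}{\mathbb{I}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\mat}{\mathbin{\square}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calZ}{\mathcal{Z}}
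\newcommand{\Ass}{\mathcal{A}\mathit{ss}}
\newcommand{\Com}{\mathcal{C}\mathit{om}}
\newcommand{\Dias}{\mathcal{D}\mathit{ias}}
\newcommand{\Mag}{\mathcal{M}\mathit{ag}}

\begin{document}

\title[Tensor products of operads with greatest common divisors]{Boardman--Vogt tensor products\\ of operads with greatest common divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 18M60. Secondary 18M70, 18G10, 08B20, 05A15}

\keywords{Boardman--Vogt tensor product, interchange law, matrix product, minimal resolution, greatest common divisor, diassociative operad}

\begin{abstract}
We prove that set operads with left cancellation and greatest common divisors are closed under the Boardman--Vogt tensor product, and that the homology of such a product is the matrix product of the homologies of the factors. This extends a theorem of Bremner and Dotsenko on absolutely free operads. When one of two factors is arbitrary, we find the exact obstruction to this formula. It follows that a conjecture of Bremner and Dotsenko is false: it holds for the associative operad but fails for the diassociative one. We also determine the optimal range of arities in which interchange creates no hidden symmetries, which answers a question of the same authors.
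\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Interchange and homology}

Let $p$ and $q$ be operations on a set, with $k$ and $l$ arguments. They give two ways of evaluating a $k\times l$ matrix, rows first or columns first, and they \emph{interchange} if the results agree:
\begin{equation}\label{eq:int}
p\big(q(x_{ij})_{j}\big)_{i}=q\big(p(x_{ij})_{i}\big)_{j}.
\end{equation}
Imposing this law on all operations $p$ of an operad $\calP$ and $q$ of an operad $\calQ$ produces the tensor product $\calP\otimes\calQ$ of Boardman and Vogt~\cite{BV}. In this paper, operads are set operads with finite components, no constants, and no unary operation other than the identity. Even for these, the consequences of \eqref{eq:int} are hard to predict. For instance, two interchanging associative products satisfy identities that permute the variables, as was found by Kock~\cite{Kock} and studied further in \cite{BM,BB}.

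The generators, relations and higher syzygies of $\calP$ are recorded by its homology $H(\calP)$ over a field $\kk$, which generates the minimal resolution of the augmentation module $\II$. Following Bremner and Dotsenko~\cite{BD}, we say that $(\calP_1,\ldots,\calP_d)$ has \emph{multiplicative homology} if
\begin{equation}\label{eq:mult}
H(\calP_1\otimes\cdots\otimes\calP_d)\cong H(\calP_1)\mat\cdots\mat H(\calP_d),
\end{equation}
where $\mat$ is the matrix product of \cite{MM,DH}. Their main theorem \cite[Th.~3.5]{BD} states that \eqref{eq:mult} holds when every factor is absolutely free, that is, has no relations and no symmetries. They also showed that it fails for two copies of the associative operad $\Ass$.

\subsection*{Divisibility}

Say that $p$ \emph{divides} every operation of the form $p(a_1,\ldots,a_k)$. We call $\calP$ a \emph{gcd operad} if this operation and $p$ determine the $a_i$, and any two operations have a greatest common divisor. For monoids and categories, these are standard conditions of Garside theory~\cite{Garside,DDGKM}. Related conditions on operads and on categories of forests are used by Thumann~\cite{Thumann} and Brothier~\cite{Brothier} to construct Thompson-like groups.

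Absolutely free operads are gcd operads. So is every operad with two generators $a$, $b$ without symmetries and one relation $a(\ldots)=b(\ldots)$, whatever stands inside the brackets; see Proposition~\ref{prop:examples} for a larger family.

\begin{itheorem}[Th.~\ref{th:main}]
Let $\calP_1,\ldots,\calP_d$ be gcd operads. Then $\calP_1\otimes\cdots\otimes\calP_d$ is a gcd operad. Over any field, its augmentation module has a minimal resolution
\[
\big(H(\calP_1)\mat\cdots\mat H(\calP_d)\big)\circ\kk(\calP_1\otimes\cdots\otimes\calP_d)
\]
by free right modules.
\end{itheorem}

Our construction is natural. As a consequence, \eqref{eq:mult} holds for \emph{all} operads if the tensor product is derived (Corollary~\ref{cor:derived}).

\subsection*{Homological methods}

The proof in \cite{BD} uses subdivisions of a cube. We use instead the tensor product of two bar resolutions. The idea of tensoring resolutions appears as a heuristic in \cite[Sec.~4]{BD}. It rests on the tensor product of operadic modules of Dwyer, Hess and Knudsen \cite{DH,DHK}, of which a linear version is developed in~\cite{HK}. Our new ingredient is that $\calO\otimes\calQ$ is a free \emph{left} $\calQ$-module whenever $\calQ$ is a gcd operad, for any $\calO$. It gives a necessary and sufficient condition for such a pair to have multiplicative homology (Theorem~\ref{th:criterion}).

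This allows us to settle \cite[Conj.~4.5]{BD}, which, as far as we know, has remained open. Call an operad \emph{$\bbS$-free} if the symmetric groups act freely on its components. The conjecture asserts that $(\calO,\calF)$ has multiplicative homology whenever $\calO$ is $\bbS$-free and $\calF$ is absolutely free.

\begin{itheorem}[Th.~\ref{th:criterion}, \ref{th:dias}, \ref{th:ass} and Prop.~\ref{prop:five}]
The conjecture fails for the operad $\calO=\Dias$ of diassociative algebras and every nontrivial $\calF$. If $\calF$ has one binary generator, it fails in homological degree $3$ and arity $6$. The conjectured formula always holds in degrees at most $2$ and in arities at most $5$, and it holds in full for $\calO=\Ass$.
\end{itheorem}

\subsection*{Hidden symmetries}

Let $\calP$ and $\calQ$ be $\bbS$-free operads whose first relations have arities $k$ and $l$. It is asked in \cite[Rem.~1.8]{BD} whether $\calP\otimes\calQ$ must be $\bbS$-free up to arity $kl-1$. The correct bound turns out to be additive.

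\begin{itheorem}[Th.~\ref{th:sym}]
The operad $\calP\otimes\calQ$ is $\bbS$-free up to arity $k+l-1$. This bound is optimal for all $k,l\ge3$.
\end{itheorem}

\subsection*{Organisation of the paper}

Section~\ref{sec:rec} fixes notation. Section~\ref{sec:gcd} treats divisibility in operads and their tensor products. Section~\ref{sec:main} contains the main theorem and the criterion for one arbitrary factor. Section~\ref{sec:conj} is devoted to the conjecture, and Section~\ref{sec:sym} to hidden symmetries. Section~\ref{sec:end} discusses the role of the gcd hypothesis.

\section{Recollections}\label{sec:rec}

Our general references are \cite{LV} for operads and \cite{Fresse} for bar constructions. A \emph{collection} is a functor from nonempty finite sets and bijections to finite sets or to vector spaces. An element of $M(S)$ has \emph{inputs} labelled by $S$ and \emph{arity} $|S|$. We write $M(n)$ for $M(\{1,\ldots,n\})$ and $\kk M$ for the linearisation of $M$. The unit collection, and the trivial operad, are denoted by $\II$. An \emph{absolutely free} operad is a free operad $\calT(\calX)$ on an $\bbS$-free collection $\calX$ with $\calX(1)=\varnothing$.

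The composition and the matrix product of linear collections are
\[
(V\circ W)(S)=\bigoplus_{\pi}V(\pi)\otimes\bigotimes_{A\in\pi}W(A),\qquad
(V\mat W)(S)=\bigoplus_{(\pi,\tau)}V(\pi)\otimes W(\tau).
\]
Here $\pi$ and $\tau$ are partitions of $S$, and in the second sum each block of $\pi$ meets each block of $\tau$ in exactly one point. No coinvariants occur, so both products obey the K\"unneth formula over any field. The same formulas, with disjoint unions and Cartesian products, are used for collections of sets.

\subsection{Left modules}

For collections of sets, let $M\cdot N$ be the collection of pairs $(m,n)$ with disjoint sets of inputs. Similarly, $M^I$ is the collection of families $(m_i)_{i\in I}$ with disjoint sets of inputs. A \emph{left $\calP$-module} is a collection $M$ with maps $p\colon M^I\to M$ for $p\in\calP(I)$, compatible with the unit, relabelling and composition. Products of left modules are left modules under the componentwise action.

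An operation $p$ \emph{divides} $m\in M$ if $m=p(m_i)$ for some family $(m_i)$. We call $m$ \emph{decomposable}, or $\calP$-decomposable, if it has a non-unary divisor. By induction on arity, the indecomposable elements generate $M$. In a free module $\calP\circ Y$, they are the elements of $Y$. Moreover, the factorisations $p(m_i)$ of an element $r(y_s)$, with $y_s\in Y$, correspond bijectively to the factorisations $p(r_i)$ of $r$ in $\calP$. In particular, $r(y_s)$ and $r$ have the same divisors.

\subsection{The Boardman--Vogt tensor product}

Elements of $\calP\otimes\calQ$ are represented by \emph{terms}, that is, rooted trees whose vertices carry non-unary operations of $\calP$ or $\calQ$. The defining relations allow one to compose two adjacent vertices from the same operad, and to apply \eqref{eq:int}. If $\calP$ and $\calQ$ are given by presentations, it is enough to impose \eqref{eq:int} on their generators \cite[Prop.~1.4]{BD}. A left $\calP\otimes\calQ$-module is a collection $M$ with left actions of $\calP$ and $\calQ$ such that each map $p\colon M^I\to M$, $p\in\calP(I)$, is a morphism of $\calQ$-modules.

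\subsection{Bar constructions}\label{sec:bar}

For a right module $N$ and a left module $M$ over $\kk\calP$, the simplicial bar construction is
\[
B_s(N,\calP,M)=N\circ(\kk\calP)^{\circ s}\circ M.
\]
It is exact in $N$. We identify multisimplicial vector spaces with their total complexes. Put $B(\calP)=B(\II,\calP,\II)$ and, for a left module $M$ in sets, $B(\calP;M)=B(\II,\calP,\kk M)$. Their homologies are denoted by $H(\calP)$ and $H(\calP;M)$. The usual extra degeneracies give quasi-isomorphisms
\begin{equation}\label{eq:free}
B(\calP;\calP\circ Y)\xrightarrow{\ \sim\ }\kk Y,\qquad
B(V\circ\kk\calP,\calP,\II)\xrightarrow{\ \sim\ }V.
\end{equation}

A basis element of $B_s(\calP;M)$ is a tree with $s$ levels of operations and with elements of $M$ on its leaves. It is nondegenerate if each level contains a non-unary operation. The face $d_0$ is zero unless the root operation is the identity, which it then deletes. The inner faces compose adjacent levels, and $d_s$ applies the last level to the leaves. The composite of the whole tree is its \emph{value}. Values are preserved by the differential, so
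\[
H(\calP;M)=\bigoplus_{m\in M}H(\calP;M)_m .
\]
The other complexes below are graded by values in the same way.

A free resolution $V\circ\kk\calP$ of the right module $\II$ is \emph{minimal} if the differential induced on $V$ is zero. Then $V\cong H(\calP)$ by \eqref{eq:free}. One constructs such a resolution by repeatedly lifting the indecomposable quotient of a module, forming the free module on it, and passing to the kernel. The lifts must be equivariant, which is possible in characteristic zero. It is also possible over any field if $\calP$ is $\bbS$-free, because all these modules are graded by elements of $\calP$ and the symmetric groups permute the graded pieces freely. Thus \eqref{eq:mult} agrees with the definition in terms of minimal resolutions given in \cite{BD}.

\section{Divisibility in operads and in their tensor products}\label{sec:gcd}

\subsection{Operads with greatest common divisors}

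\begin{definition}
A left $\calP$-module is \emph{cancellative} if $p(m_i)=p(m'_i)$ implies $m_i=m'_i$ for all $i$. We call $\calP$ a \emph{gcd operad} if it is cancellative as a left module over itself, and any two operations have a common divisor which is divisible by all their common divisors.
\end{definition}

Taking the $m_i$ and $m_i'$ of arity one shows that gcd operads are $\bbS$-free.

Say that an equality $g(m_i)=g'(m'_j)$ in a left module $M$ \emph{comes from $\calP$} if there are an equality $g(s_i)=g'(t_j)$ in some $\calP(L)$ and a family $c\in M^L$ such that $m_i=s_i(c)$ and $m'_j=t_j(c)$ for all $i$ and $j$. Here each operation is applied to the members of $c$ indexed by its inputs. The next lemma is an analogue of the equational criterion for flatness.

\begin{lemma}\label{lm:eq}
Let $G$ be a set of non-unary operations generating $\calP$. If every equality $g(m_i)=g'(m'_j)$ in $M$ with $g,g'\in G$ comes from $\calP$, then $M$ is free.
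\end{lemma}

\begin{proof}
Let $Y$ be the collection of indecomposables of $M$. We prove by induction on arity that the surjection $\phi\colon\calP\circ Y\to M$ is injective. Suppose $\phi(u)=\phi(u')$. If this element is indecomposable, then $u,u'\in Y$ and $u=u'$. Otherwise $u=g(u_i)$ and $u'=g'(u'_j)$ with $g,g'\in G$. By hypothesis, $\phi(u_i)=s_i(c)$ and $\phi(u'_j)=t_j(c)$, where $g(s_i)=g'(t_j)$. Lift $c$ to a family $\hat c$ in $\calP\circ Y$. The induction hypothesis gives $u_i=s_i(\hat c)$ and $u'_j=t_j(\hat c)$, whence $u=u'$.
\end{proof}

\begin{lemma}\label{lm:gcd}
Let $\calP$ be an operad.
\begin{enumerate}
\item If $\calP$ is a gcd operad, a left module is free if and only if it is cancellative and each of its elements has a greatest divisor. In such a module, every equality $g(m_i)=g'(m_j')$ comes from $\calP$.
\item If $\calP$ is a gcd operad, products of free left modules are free.
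\item If the left module $\calP\cdot\calP$ is free, then $\calP$ is a gcd operad.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In a free module, cancellation is inherited from $\calP$, and $r$ is a greatest divisor of $r(y_s)$. Conversely, assume the two conditions, and let $m=g(m_i)=g'(m'_j)$. Write $m=r(c)$, where $r$ is a greatest divisor. Then $r=g(s_i)=g'(t_j)$ for some $s_i$ and $t_j$. Cancellation gives $m_i=s_i(c)$ and $m'_j=t_j(c)$, so Lemma~\ref{lm:eq} applies.

(2) Cancellation holds componentwise. The divisors of $(m,n)$ are the common divisors of $m$ and $n$, that is, the common divisors of their greatest divisors. Among these there is a greatest one, so (1) applies.

(3) Every element of a free module has a greatest divisor. For $(a,b)\in\calP\cdot\calP$, it is a greatest common divisor of $a$ and $b$. Now suppose $p(a_i)=p(b_i)$, and let $y_i$ be copies of the identity with new, distinct labels. The pairs $(a_i,y_i)$ and $(b_i,y_i)$ are indecomposable, hence are free generators, and $p\big((a_i,y_i)\big)=p\big((b_i,y_i)\big)$. The same generators must occur on both sides, so $a_i=b_i$.
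\end{proof}

The following supply of examples is obtained by a simple case of Garside's cancellation argument~\cite{Garside}; compare the criteria for binary forests in \cite{Brothier}.

\begin{proposition}\label{prop:examples}
Let $\calP$ be presented by non-unary generators without symmetries and by relations of the form
\[
a(s_1,\ldots,s_k)=b(t_1,\ldots,t_l),
\]
where $a\ne b$ are generators and the $s_i$ and $t_j$ are arbitrary tree monomials. Suppose that each generator occurs as a root in at most one relation. Then $\calP$ is a gcd operad.
\end{proposition}

\begin{proof}
Let $x(u_i)=y(v_j)$ in $\calP$, where $x$ and $y$ are generators. We claim that either $x=y$ and $u_i=v_i$ for all $i$, or $x$ and $y$ are the two roots of a relation $x(s_i)=y(t_j)$ and $u_i=s_i(c)$, $v_j=t_j(c)$ for some family $c$.

We argue by induction on the arity $n$. In arities less than $n$, the claim allows us to cancel generators, and hence arbitrary operations. Join trees representing the two sides by a chain of applications of the relations. An application away from the root changes neither the root nor the classes in $\calP$ of its arguments. Two successive applications at the root must use the same relation in opposite directions. If the first ends with $b(t_j(c))$ and the second starts with $b(t_j(c'))$, then $t_j(c)=t_j(c')$ in $\calP$ for all $j$. These elements have arity less than $n$, so $c=c'$. The two applications therefore restore the root and the classes of its arguments. The claim follows, according to the parity of the number of applications at the root.

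Which alternative occurs depends only on $x$ and $y$. Applying the claim to both components shows that $\calP\cdot\calP$ satisfies the hypothesis of Lemma~\ref{lm:eq}. We conclude by Lemma~\ref{lm:gcd}(3).
\end{proof}

\subsection{The tensor product as a left module over a factor}

\begin{proposition}\label{prop:key}
Let $\calO$ be any operad, let $\calQ$ be a gcd operad, and put $\calR=\calO\otimes\calQ$. Then $\calR$ is a free left $\calQ$-module. Moreover, for $p\in\calO$ and $w_i\in\calR$, an operation $q\in\calQ$ divides $p(w_i)$ if and only if it divides every $w_i$.
\end{proposition}

\begin{proof}
Let $E=\calQ\circ\calR$ be the free left $\calQ$-module on the underlying collection of $\calR$. Denote its generators by $[w]$, and let $\mu\colon E\to\calR$ be the $\calQ$-morphism with $\mu[w]=w$. We shall define an action of $\calO$ on $E$.

By Lemma~\ref{lm:gcd}(2), the $\calQ$-module $E^I$ is free on its indecomposables. So for $p\in\calO(I)$ there is a unique $\calQ$-morphism $p_E\colon E^I\to E$ such that
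\[
p_E(e_i)=[\,p(\mu e_i)\,]\qquad\text{for every indecomposable family }(e_i).
\]
It has the following two properties for all families $(e_i)$.
\begin{itemize}
\item[(a)] We have $\mu\,p_E(e_i)=p(\mu e_i)$. Indeed, both sides are $\calQ$-morphisms, the right one by the interchange law, and they agree on generators.
\item[(b)] An operation $q\in\calQ$ divides $p_E(e_i)$ if and only if it divides every $e_i$. Indeed, $p_E$ takes free generators to free generators, so an element and its image have the same divisors.
\end{itemize}

The maps $p_E$ are compatible with relabelling, and $\id_E$ is the identity. To check composition, let $p^i\in\calO(J_i)$ for $i\in I$, and put $J=\bigsqcup J_i$. We must compare the $\calQ$-morphisms
\[
e\mapsto p_E\big(p^i_E(e)\big)\qquad\text{and}\qquad e\mapsto\big(p(p^i)\big)_E(e)
\]
from $E^J$ to $E$, and may assume that $e$ is indecomposable. By (b), the family $\big(p^i_E(e)\big)_{i\in I}$ is then indecomposable too. By (a), the first morphism sends $e$ to $[\,p(p^i(\mu e))\,]$, and so does the second.

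Thus $E$ is a left $\calR$-module, and $\mu$ is an $\calR$-morphism by (a). As a left module over itself, $\calR$ is free on the identity. Hence there is an $\calR$-morphism $\delta\colon\calR\to E$ with $\delta(\id)=[\id]$, and $\mu\delta$ is the identity of $\calR$. It follows that $\calR$ is cancellative over $\calQ$, and that $w$ and $\delta(w)$ have the same divisors in $\calQ$. Lemma~\ref{lm:gcd}(1) now gives the first assertion, and (b) gives the second.
\end{proof}

\begin{corollary}\label{cor:closed}
The tensor product of two gcd operads is a gcd operad.
\end{corollary}

\begin{proof}
Let $\calR=\calP\otimes\calQ$ and $M=\calR\cdot\calR$. By Lemma~\ref{lm:gcd}(3), it suffices to show that $M$ is free over $\calR$. We apply Lemma~\ref{lm:eq}, taking for $G$ the non-unary operations of $\calP$ and $\calQ$. By Proposition~\ref{prop:key} and Lemma~\ref{lm:gcd}, the module $M$ is free over each factor, and an equality with $g,g'$ in the same factor comes from that factor.

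Now let $p(m_i)=q(m'_j)$ with $p\in\calP$ and $q\in\calQ$. Proposition~\ref{prop:key}, applied to both components, gives $m_i=q(c_{ij})_j$ for some $c_{ij}\in M$. Then $q(m'_j)_j=q\big(p(c_{ij})_i\big)_j$, and cancellation gives $m'_j=p(c_{ij})_i$. So this equality comes from the interchange law in $\calR$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\subsection{The grid complex}

Let $\calP$ and $\calQ$ be arbitrary operads, and let $\calR=\calP\otimes\calQ$. Consider the free right $\kk\calR$-modules
\[
K_{s,t}=\kk\big((\calP^{\circ s}\mat\calQ^{\circ t})\circ\calR\big),\qquad s,t\ge0.
\]
A basis element consists of levelled trees $\alpha\in\calP^{\circ s}(I)$ and $\beta\in\calQ^{\circ t}(J)$ and a matrix $(w_{ij})\in\calR^{I\times J}$, up to bijections of $I$ and $J$. Its value is $p\big(q(w_{ij})_j\big)_i$, where $p$ and $q$ are the composites of $\alpha$ and $\beta$. Regarding the matrix as a family of columns or of rows, we obtain identifications
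\begin{align}
K_{s,\bullet}&=\bigoplus_{k\ge1}\kk\calP^{\circ s}(k)\otimes_{S_k}B(\calQ;\calR^k),\label{eq:columns}\\
K_{\bullet,t}&=\bigoplus_{l\ge1}\kk\calQ^{\circ t}(l)\otimes_{S_l}B(\calP;\calR^l).\notag
\end{align}
These define two simplicial structures, which commute. Indeed, only the last face in each direction changes the matrix, and these two faces commute by \eqref{eq:int}. We call the resulting bisimplicial right module $K$ the \emph{grid complex}.

The indecomposable quotient of $K$ is obtained by killing all matrices with a non-unary entry, so it is $B(\calP)\mat B(\calQ)$. Let $\overline K\subset K$ be the part of arity at least two. Then $K/\overline K$ is the constant bisimplicial module $\II$. This gives maps
\begin{equation}\label{eq:zigzag}
B(\calP)\mat B(\calQ)\xleftarrow{\ \sim\ }B(K,\calR,\II)\longrightarrow B(\calR),
\end{equation}
natural in $\calP$ and $\calQ$. The left one is a quasi-isomorphism by \eqref{eq:free}. Denote the induced map by
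\[
\kappa\colon H(\calP)\mat H(\calQ)\to H(\calR).
\]

\begin{lemma}\label{lm:les}
Let $T$ be the homology of $B(\overline K,\calR,\II)$. There is an exact sequence, graded by values,
\begin{equation}\label{eq:les}
\cdots\to T_i\to\big(H(\calP)\mat H(\calQ)\big)_i\xrightarrow{\ \kappa\ }H_i(\calR)\to T_{i-1}\to\cdots.
\end{equation}
If $\overline K$ is acyclic in arities less than $n$, then $T\cong H(\overline K)$ in arities at most $n$. In particular, $\kappa$ is an isomorphism if and only if $\overline K$ is acyclic.
\end{lemma}

\begin{proof}
The sequence comes from applying the exact functor $B(-,\calR,\II)$ to $0\to\overline K\to K\to\II\to0$. Let $m\le n$. In $(\overline K\circ\kk\calR^{\circ r})(m)$, the summand in which all $r$ levels consist of identities is $\overline K(m)$. The other summands are copies of complexes $\overline K(m')$ with $m'<m$, and so are acyclic. Hence the inclusion of the constant simplicial object $\overline K(m)$ in $B(\overline K,\calR,\II)(m)$ is a quasi-isomorphism. The last assertion follows by induction on $n$.
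\end{proof}

\begin{lemma}\label{lm:K}
Suppose that $\calQ$ is a gcd operad. For $w\in\calR$,
\[
H(K)_w\cong
\begin{cases}
H(\calP;\calR)_w&\text{if $w$ is $\calQ$-indecomposable},\\
0&\text{otherwise}.
\end{cases}
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:key} and Lemma~\ref{lm:gcd}(2), the $\calQ$-module $\calR^k$ is free. So $H(\calQ;\calR^k)$ lies in degree zero, and has as a basis the $\calQ$-indecomposable families $(w_1,\ldots,w_k)$. The complex $B(\calQ;\calR^k)$ splits according to the ordered partition of the inputs among the $k$ components, and $S_k$ permutes the summands freely. Thus the coinvariants in \eqref{eq:columns} commute with homology.

The homology of $K_{s,\bullet}$ therefore lies in degree zero. It is the quotient of $K_{s,0}=B_s(\calP;\calR)$ by the trees whose family of leaves $(w_i)$ is $\calQ$-decomposable. By Proposition~\ref{prop:key}, these are exactly the trees whose value is $\calQ$-decomposable. The spectral sequence of the double complex gives the result.
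\end{proof}

\subsection{A minimal resolution of the augmentation module}

\begin{theorem}\label{th:main}
Let $\calP_1,\ldots,\calP_d$ be gcd operads. Then $\calP_1\otimes\cdots\otimes\calP_d$ is a gcd operad. Over any field, its augmentation module has a minimal resolution
\[
\big(H(\calP_1)\mat\cdots\mat H(\calP_d)\big)\circ\kk(\calP_1\otimes\cdots\otimes\calP_d)
\]
by free right modules.
\end{theorem}

\begin{proof}
The tensor product is a gcd operad by Corollary~\ref{cor:closed}. It is therefore $\bbS$-free, and a minimal resolution exists by Section~\ref{sec:bar}. By induction on $d$, it remains to show that $\kappa$ is an isomorphism for two gcd operads $\calP$ and $\calQ$.

By Proposition~\ref{prop:key}, $\calR=\calP\otimes\calQ$ is free over $\calP$. Hence $H(\calP;\calR)_w=0$ unless $w$ is $\calP$-indecomposable. The only element that is both $\calP$-indecomposable and $\calQ$-indecomposable is the identity. So $\overline K$ is acyclic by Lemma~\ref{lm:K}, and Lemma~\ref{lm:les} completes the proof.
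\end{proof}

Since $H(\calT(\calX))=\II\oplus\kk\calX$, with $\kk\calX$ in degree one, the case of absolutely free factors is \cite[Th.~3.5]{BD}. The enumerative consequence \cite[Cor.~3.6]{BD} extends as well. Let $\sum a_nx^n$ be the compositional inverse of $f_\calP(x)=\sum|\calP(n)|x^n/n!$, and put $D_\calP(s)=\sum a_nn^{-s}$.

\begin{corollary}
For gcd operads, $D_{\calP_1\otimes\cdots\otimes\calP_d}=D_{\calP_1}\cdots D_{\calP_d}$.
\end{corollary}

\begin{proof}
Taking Euler characteristics in the minimal resolution shows that $n!\,a_n$ is the Euler characteristic of $H(\calP)(n)$. In the definition of $\mat$, there are $(kl)!/(k!\,l!)$ pairs $(\pi,\tau)$ with $k$ and $l$ blocks, so $\mat$ multiplies these Dirichlet series.
\end{proof}

\begin{example}
Let $\calL$ have two binary generators and the relation $a(b(x,y),z)=b(x,a(y,z))$. Write $\calX$ and $\calZ$ for the $\bbS$-free collections on its generators and on its relation. By the claim in the proof of Proposition~\ref{prop:examples}, the part of the complex
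\[
\kk(\calZ\circ\calL)\to\kk(\calX\circ\calL)\to\kk\calL
\]
of value $w\ne\id$ is either $0\to\kk\to\kk$ or $\kk\to\kk^2\to\kk$, and is acyclic. So this complex is the minimal resolution, and $D_\calL(s)=1-2\cdot2^{-s}+3^{-s}$. It follows that $f_{\calL\otimes\calL}(x)=x+4x^2+30x^3+276x^4+\cdots$ is the inverse of
\[
x-4x^2+2x^3+4x^4-4x^6+x^9.
\]
\end{example}

Every operad has a simplicial resolution by absolutely free operads, namely the cotriple resolution for the forgetful functor $\calP\mapsto(\calP(n))_{n\ge2}$ to sequences of sets. For a simplicial operad $\calF_\bullet$, let $H(\calF_\bullet)$ be the homology of the total complex of $B(\calF_\bullet)$.

\begin{corollary}\label{cor:derived}
Let $\calP_1,\ldots,\calP_d$ be arbitrary operads, and let $\calF^i_\bullet\to\calP_i$ be simplicial resolutions by gcd operads. Then their degreewise tensor product satisfies
\[
H(\calF^1_\bullet\otimes\cdots\otimes\calF^d_\bullet)\cong H(\calP_1)\mat\cdots\mat H(\calP_d).
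\]
\end{corollary}

\begin{proof}
The maps \eqref{eq:zigzag} are natural, and both are quasi-isomorphisms for gcd operads. Apply them in each simplicial degree. By the Eilenberg--Zilber theorem and induction on $d$, the left side is $H(\calF^1_\bullet)\mat\cdots\mat H(\calF^d_\bullet)$. By the K\"unneth formula, $B_s(\calF^i_\bullet)\to B_s(\calP_i)$ is a quasi-isomorphism for each $s$, so $H(\calF^i_\bullet)\cong H(\calP_i)$.
\end{proof}

\subsection{One arbitrary factor}

\begin{theorem}\label{th:criterion}
Let $\calO$ be any operad, let $\calQ$ be a gcd operad, and put $\calR=\calO\otimes\calQ$. Let
\[
\Omega=\bigoplus_w H(\calO;\calR)_w,
\]
where $w$ runs over the non-unary $\calQ$-indecomposable elements of $\calR$.
\begin{enumerate}
\item If $\Omega$ vanishes in arities less than $n$, then for each $i$ there is an exact sequence
\[
0\to\big(H(\calO)\mat H(\calQ)\big)_i(n)\xrightarrow{\ \kappa\ }H_i(\calR)(n)\to\Omega_{i-1}(n)\to0.
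\]
\item The pair $(\calO,\calQ)$ has multiplicative homology if and only if $\Omega=0$.
\item The map $\kappa$ is always an isomorphism in degrees at most $2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lm:K}, $\Omega=H(\overline K)$. The values that occur in $H(\calO)\mat H(\calQ)$ are relabellings of elements $p(q,\ldots,q)$ with $p\in\calO$ and $q\in\calQ$. We first show that $\Omega$ vanishes at each such value $w$. If $q$ is non-unary, then $w$ is $\calQ$-decomposable. Otherwise $w$ lies in the image of $\calO$. The defining relations preserve the property of a term of having no vertex from $\calQ$. Hence $\calO$ embeds in $\calR$, and all factors of $w$ lie in $\calO$. So $H(\calO;\calR)_w=H(\calO;\calO)_w$, which is zero for non-unary $w$.

(1) By Lemma~\ref{lm:les}, $T(n)\cong\Omega(n)$. The map $T\to H(\calO)\mat H(\calQ)$ in \eqref{eq:les} preserves values, so it is zero in arity $n$.

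(2) If $\Omega=0$, then $\kappa$ is an isomorphism. Otherwise, apply (1) to the least $n$ with $\Omega(n)\ne0$. In some degree, the two sides of \eqref{eq:mult} have different finite dimensions in arity $n$, so they are not isomorphic.

(3) We claim that $\Omega_0=\Omega_1=0$. Let $w$ be non-unary and $\calQ$-indecomposable. In the normalised complex of $B(\calO;\calR)_w$, degree zero is spanned by $w$. Degree one has as a basis the factorisations $w=p(w_i)$ with $p\in\calO$ non-unary, each with boundary $-w$. Every term for $w$ has its root in $\calO$ and so gives such a factorisation, and all factorisations arise in this way.

A relation applied away from the root does not change the factorisation. Composing the root with an adjacent vertex changes it by the boundary of a tree with two levels. The interchange law cannot be applied at the root, since $w$ is $\calQ$-indecomposable. So any two factorisations differ by a boundary, which proves the claim.

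The spectral sequence $H_r\big(B(\Omega_j,\calR,\II)\big)\Rightarrow T_{r+j}$ now shows that $T_0=T_1=0$ and that $T_2$ is a quotient of $\Omega_2$. Comparing values again, the map out of $T_2$ in \eqref{eq:les} is zero, and (3) follows.
\end{proof}

\section{The conjecture of Bremner and Dotsenko}\label{sec:conj}

\subsection{A counterexample}

Loday's operad $\Dias$ \cite{Loday} is generated by two binary operations $\dashv$ and $\vdash$, subject to
\begin{gather*}
(a\dashv b)\dashv c=a\dashv(b\dashv c)=a\dashv(b\vdash c),\qquad
(a\vdash b)\dashv c=a\vdash(b\dashv c),\\
(a\dashv b)\vdash c=(a\vdash b)\vdash c=a\vdash(b\vdash c).
\end{gather*}
These relations preserve the order of the variables, so $\Dias$ is $\bbS$-free.

\begin{theorem}\label{th:dias}
For every gcd operad $\calQ\ne\II$, and over every field, the pair $(\Dias,\calQ)$ does not have multiplicative homology. More precisely, if $m$ is the least arity of a non-unary operation of $\calQ$, then $\Omega_2(2m+2)\ne0$.
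\end{theorem}

\begin{proof}
Choose $q\in\calQ(m)$. Take variables $z,a,b,c$ and two lists $\mathbf y$, $\mathbf y'$ of $m-1$ further variables each. In $\calR=\Dias\otimes\calQ$, put
\[
e=q(a,\mathbf y),\quad f=q(b\vdash c,\mathbf y'),\qquad
e'=q(a\dashv b,\mathbf y),\quad f'=q(c,\mathbf y').
\]
The interchange law and the relations of $\Dias$ give
\begin{equation}\label{eq:two}
\begin{aligned}
e\dashv f&=q\big(a\dashv(b\vdash c),\,\mathbf y\dashv\mathbf y'\big)=q\big((a\dashv b)\dashv c,\,\mathbf y\dashv\mathbf y'\big)=e'\dashv f',\\
e\vdash f&=q\big(a\vdash(b\vdash c),\,\mathbf y\vdash\mathbf y'\big)=q\big((a\dashv b)\vdash c,\,\mathbf y\vdash\mathbf y'\big)=e'\vdash f',
\end{aligned}
\end{equation}
where lists are multiplied entrywise. The element $w=z\dashv(e\dashv f)$ has arity $2m+2$. It is $\calQ$-indecomposable by Proposition~\ref{prop:key}, since $z$ is.

For $*\in\{\dashv,\vdash\}$, let $\langle *;u,v\rangle\in B_2(\Dias;\calR)$ be the tree with root $\dashv$, second level $(\id,*)$, and leaves $z,u,v$. Consider
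\[
\zeta=\langle\dashv;e,f\rangle-\langle\vdash;e,f\rangle-\langle\dashv;e',f'\rangle+\langle\vdash;e',f'\rangle .
\]
These four trees are distinct and nondegenerate, and have value $w$. We have $d_0\zeta=0$ because the root is non-unary. We have $d_1\zeta=0$ because the ternary operation $x_1\dashv(x_2*x_3)$ does not depend on $*$. Finally, $d_2\zeta=0$ by \eqref{eq:two}. So $\zeta$ is a nonzero cycle in the normalised complex of $B(\Dias;\calR)_w$.

It remains to show that this normalised complex is zero in degree three. Call an input of a term \emph{bare} if its path to the root contains no vertex from $\calQ$. The defining relations preserve this property, and $z$ is the only bare input of $w$. Let $w=p(w_1,\ldots,w_k)$ with $p\in\Dias$. Every $w_i$ not involving $z$ contains a vertex from $\calQ$, so has arity at least $m$. Hence $2m+2\ge1+(k-1)m$, which forces $k\le3$. A nondegenerate tree with three levels has at least four leaves, so none has value $w$. Thus $H_2(\Dias;\calR)_w\ne0$, and Theorem~\ref{th:criterion}(2) applies.
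\end{proof}

\subsection{The first arity of failure}

For the rest of this section, $\calF$ is absolutely free on generators $x$ of arities $n_x$, and $\calR=\calO\otimes\calF$. We write $\amalg$ for the coproduct of left $\calO$-modules.

\begin{lemma}\label{lm:lambek}
The map $\calO\to\calR$ and the maps $x\colon\calR^{n_x}\to\calR$ induce an isomorphism of left $\calO$-modules
\[
\calO\amalg\coprod_x\calR^{n_x}\cong\calR.
\]
\end{lemma}

\begin{proof}
Consider the endofunctor $\Phi(M)=\calO\amalg\coprod_xM^{n_x}$ of the category of left $\calO$-modules. A morphism $\Phi(M)\to M$ amounts to an action of $\calF$ interchanging with that of $\calO$, together with an element of arity one. Therefore $\calR$ is the initial $\Phi$-algebra. By Lambek's lemma~\cite{Lambek}, the structure map of an initial algebra of an endofunctor is an isomorphism.
\end{proof}

Let $\Mag$ denote the absolutely free operad on one binary generator.

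\begin{proposition}\label{prop:five}
If $\calO$ is $\bbS$-free, then $\Omega$ vanishes, and $\kappa$ is an isomorphism, in arities at most $5$. On the other hand,
\[
\dim H_3(\Dias\otimes\Mag)(6)>\dim\big(H(\Dias)\mat H(\Mag)\big)_3(6).
\]
\end{proposition}

\begin{proof}
Let $Y_x$ be the collection of $\calO$-indecomposables of $\calR^{n_x}$. The surjection $\phi_x\colon\calO\circ Y_x\to\calR^{n_x}$ is bijective in arities at most $4$. Indeed, a decomposable element of its source in these arities exists only if $n_x=2$. It then has the form $p\big((a,b),(a',b')\big)$, where $p\in\calO(2)$ and $a,b,a',b'$ are variables. Its image $\big(p(a,a'),p(b,b')\big)$ determines it, because $\calO$ embeds in $\calR$ and $p(b,b')\ne p(b',b)$.

Put $Y=\II\sqcup\bigsqcup_xY_x$. By Lemma~\ref{lm:lambek}, $\calR$ is the quotient of $\calO\circ Y$ by the congruence generated by the identifications made by the maps $\phi_x$. This congruence is trivial in arities at most $4$. In arity $5$, it only identifies elements of one submodule $\calO\circ Y_x$, whose images are $\calF$-decomposable.

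So a non-unary $\calF$-indecomposable element $w$ of arity at most $5$ has a unique preimage $\hat w$, and $\hat w\notin Y$. Elements of smaller arity also lift uniquely. Hence $B(\calO;\calR)_w\cong B(\calO;\calO\circ Y)_{\hat w}$, which is acyclic by \eqref{eq:free}. This proves that $\Omega$ vanishes in these arities. The remaining assertions follow from Theorems~\ref{th:criterion}(1) and~\ref{th:dias}.
\end{proof}

\subsection{Cases in which the formula holds}

Say that $\calO$ has \emph{polynomial coproducts} if there are $S_k\times S_l$-sets $\calW(k,l)$ and an isomorphism of collections
\begin{equation}\label{eq:poly}
M\amalg N\cong\bigsqcup_{k+l\ge1}\calW(k,l)\times_{S_k\times S_l}(M^k\cdot N^l),
\end{equation}
natural in the left $\calO$-modules $M$ and $N$; a zeroth power is omitted. For $\Ass$, the coproduct consists of the words whose letters alternate between $M$ and $N$. For the commutative operad $\Com$, it is $M\sqcup N\sqcup(M\cdot N)$. For a free operad, whose generators may have symmetries, it consists of the trees with leaves in $M\sqcup N$ in which no vertex has as its inputs only leaves from one module. So all these operads have polynomial coproducts.

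\begin{theorem}\label{th:ass}
If $\calO$ has polynomial coproducts and $\calF$ is absolutely free, then $(\calO,\calF)$ has multiplicative homology. This applies when $\calO$ is $\Ass$, $\Com$, or any free operad.
\end{theorem}

\begin{proof}
We first show that the natural map
\begin{equation}\label{eq:add}
B(\calO;M)\oplus B(\calO;N)\to B(\calO;M\amalg N)
\end{equation}
is a quasi-isomorphism. For free modules, this follows from \eqref{eq:free}. In general, take the standard free simplicial resolution $M_\bullet=\calO^{\circ(\bullet+1)}\circ M$, and likewise $N_\bullet$. On each set of inputs, the right side of \eqref{eq:poly} is a disjoint union of products of components of $M$ and $N$. So $M_\bullet\amalg N_\bullet\to M\amalg N$ is a weak equivalence in every arity. By the K\"unneth formula, $B(\calO;-)$ takes such equivalences to quasi-isomorphisms. The general case thus follows from the free one.

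Now apply \eqref{eq:add} to the coproduct in Lemma~\ref{lm:lambek}, of which only finitely many summands contribute in each arity. It shows that $H(\calO;\calR)$ is spanned by the images of $H(\calO;\calO)=\II$ and of the spaces $H(\calO;\calR^{n_x})$. The latter images have $\calF$-decomposable values. Hence $\Omega=0$, and Theorem~\ref{th:criterion} applies.
\end{proof}

\section{Hidden symmetries}\label{sec:sym}

Although homology need not be multiplicative under the hypotheses of the conjecture, the freeness statement \cite[Cor.~3.3]{BD} does extend to that generality.

\begin{lemma}\label{lm:sfree}
If $\calO$ is $\bbS$-free and $\calF$ is absolutely free, then $\calO\otimes\calF$ is $\bbS$-free.
\end{lemma}

\begin{proof}
Let $A$ be the free $\calO$-algebra in sets on a finite set $S$. It contains the sets $\calO(S')$, for nonempty $S'\subseteq S$, as disjoint subsets. Let $\calO$ act pointwise on functions $[0,1)\to A$. Let each generator $x$ of $\calF$, of arity $m$, act by concatenation:
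\[
x(h_1,\ldots,h_m)(t)=h_i(mt-i+1)\qquad\text{for }\tfrac{i-1}m\le t<\tfrac im.
\]
These actions interchange. Evaluating $w\in(\calO\otimes\calF)(S)$ on the constant functions given by the elements of $S$, we obtain a function $h_w$. By induction on a term for $w$, we have $h_w(t)\in\calO(S_t)$ for subsets $S_t$ whose union is $S$. A permutation fixing $w$ fixes each $h_w(t)$. It therefore preserves $S_t$, and is the identity on $S_t$ since $\calO$ is $\bbS$-free. So it is the identity.
\end{proof}

For an $\bbS$-free operad $\calP$, let $\calF_\calP$ be the free operad on those non-unary operations of $\calP$ that are not composites of two non-unary operations. It is absolutely free and maps onto $\calP$. We say that the \emph{first relations} of $\calP$ have arity $k$ if $k$ is the least arity in which $\calF_\calP\to\calP$ is not injective. Necessarily $k\ge3$.

\begin{theorem}\label{th:sym}
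Let $\calP$ and $\calQ$ be $\bbS$-free operads whose first relations have arities $k$ and $l$. Then $S_n$ acts freely on $(\calP\otimes\calQ)(n)$ for $n\le k+l-1$. For all $k,l\ge3$, there are such operads for which the action is not free for $n=k+l$.
\end{theorem}

\begin{proof}
Put $\calF=\calF_\calP$ and $\calG=\calF_\calQ$. An element of $\calF\otimes\calG$ is a tree of generators modulo interchange. A \emph{$\calP$-move} replaces, in some tree for the element, a subtree $f\in\calF$ by a different one with the same image in $\calP$. Such a subtree has arity at least $k$. Define $\calQ$-moves similarly. The quotients of $\calF\otimes\calG$ by $\calP$-moves, by $\calQ$-moves, and by both are $\calP\otimes\calG$, $\calF\otimes\calQ$, and $\calP\otimes\calQ$.

Let $w\in(\calP\otimes\calQ)(n)$ with $n\le k+l-1$, and let $C$ be its preimage in $\calF\otimes\calG$. If no element of $C$ admits a $\calQ$-move, then $w$ has a unique preimage in $\calP\otimes\calG$, and its stabiliser is trivial by Lemma~\ref{lm:sfree}. The same holds if no element admits a $\calP$-move. In the remaining case, since $C$ is connected by reversible moves, some $u\in C$ admits moves of both kinds.

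As in \cite[Sec.~2]{BD}, associate with $u$ a subdivision of the square into $n$ boxes: a generator of $\calF$ cuts a box into equal vertical strips, and a generator of $\calG$ into equal horizontal strips. The result is unchanged by interchange. Consider only lines that contain no side of a box. The $\calP$-move gives a horizontal line meeting at least $k$ boxes, and the $\calQ$-move gives a vertical line meeting at least $l$ boxes. Exactly one box meets both lines. So $n=k+l-1$, and every box meets one of them.

If a tree for $u$ admitted an interchange, some rectangle would be cut into a grid with at least two rows and two columns, each cell being a union of boxes. One cell would miss both lines, which is impossible. So $u$ is represented by a single tree. This tree contains subtrees $f\in\calF$ and $g\in\calG$ of arities at least $k$ and $l$. The sum over all its vertices of the arity minus one is $n-1=(k-1)+(l-1)$, so there are no other vertices.

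Thus one of $f$ and $g$ is grafted onto one input of the other. Trees of this form admit no interchange. Moves preserve the form, the set of inputs of the grafted subtree, and the images of $f$ in $\calP$ and of $g$ in $\calQ$. A permutation fixing $w$ preserves $C$, and hence these data. It is trivial because $\calP$ and $\calQ$ are $\bbS$-free.

To prove optimality, let $\calP$ have a binary generator $a$, two generators $c_0,c_1$ of arity $k-1$, and the relation
\[
a\big(c_0(x,\mathbf y),z\big)=a\big(c_1(z,\mathbf y),x\big),
\]
where $\mathbf y$ is a list of $k-2$ variables. Rewriting from right to left decreases the number of vertices $c_1$. Distinct occurrences of the right side share no vertex, so the rewritings commute and normal forms are unique. Hence $\calP$ is $\bbS$-free, with first relations in arity $k$. Define $\calQ$ in the same way, with $l$ in place of $k$ and generators $a',c'_0,c'_1$.

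For $\varepsilon,\eta\in\{0,1\}$, consider the following element of arity $k+l$, written in two ways by interchange:
\begin{align*}
W_{\varepsilon\eta}(x,z,x')
&=a'\Big(a\big(v,c'_\eta(x',\mathbf y')\big),\,a\big(c_\varepsilon(x,\mathbf y),z\big)\Big)\\
&=a\Big(a'\big(v,c_\varepsilon(x,\mathbf y)\big),\,a'\big(c'_\eta(x',\mathbf y'),z\big)\Big).
\end{align*}
The first form gives $W_{0\eta}(x,z,x')=W_{1\eta}(z,x,x')$, and the second gives $W_{\varepsilon0}(x,z,x')=W_{\varepsilon1}(x,x',z)$. Therefore
\begin{align*}
W_{00}(x_1,x_2,x_3)&=W_{10}(x_2,x_1,x_3)=W_{11}(x_2,x_3,x_1)\\
&=W_{01}(x_3,x_2,x_1)=W_{00}(x_3,x_1,x_2),
\end{align*}
and $W_{00}$ is fixed by a $3$-cycle.
\end{proof}

\section{Concluding remarks}\label{sec:end}

Our homological results rest on the freeness statement of Proposition~\ref{prop:key}. For that statement, the gcd hypothesis cannot be weakened.

\begin{proposition}
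For an operad $\calQ$, the following are equivalent:
\begin{enumerate}
\item $\calQ$ is a gcd operad;
\item $\calO\otimes\calQ$ is a free left $\calQ$-module for every operad $\calO$;
\item $\Mag\otimes\calQ$ is a free left $\calQ$-module.
\end{enumerate}
\end{proposition}

\begin{proof}
Only the implication from (3) to (1) remains to be proved. The generator $\star$ of $\Mag$ defines a $\calQ$-morphism $\calQ\cdot\calQ\to\Mag\otimes\calQ$ sending $(q,q')$ to $q\star q'$. It is injective, since the function $h_{q\star q'}$, defined as in Lemma~\ref{lm:sfree}, equals $q$ on the first half of the interval and $q'$ on the second.

The number of vertices $\star$ between an input and the root is preserved by the defining relations. By interchange, the image consists exactly of the elements for which this number is one for every input. So if $q(w_i)$ lies in the image, then every $w_i$ does. The image is therefore free on those free generators that it contains, and Lemma~\ref{lm:gcd}(3) applies.
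\end{proof}

For multiplicativity itself, the gcd hypothesis cannot be dropped from even one factor of Theorem~\ref{th:main}, by Theorem~\ref{th:dias}. It is not necessary, however, as Theorem~\ref{th:ass} shows. The criteria in Lemma~\ref{lm:les} and Theorem~\ref{th:criterion} are exact, but they involve the tensor product. We do not know a condition on a presentation of $\calO$ alone that is equivalent to the multiplicativity of the homology of $(\calO,\calF)$ for all absolutely free $\calF$.

\end{document}
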